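\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\irrep}{\mathsf{Irrep}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\KZ}{\mathtt{KZ}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bH}{\mathbf{H}}
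\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{Ext}

\begin{document}
\title{On category $\cO$ for rational Cherednik algebras: the rigidity of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be any complex reflection group. We prove that a block of category
$\cO$ for the rational Cherednik algebra of $W$ is determined by its set of
lowest weights, together with the signs of the differences of their Euler
eigenvalues and the residues of these differences modulo a fixed integer. In
particular, only finitely many categories $\cO$ are attached to $W$. We deduce
that Tits' deformation theorem holds without any semisimplicity hypothesis: the
Hecke algebras of $W$ over a connected set of complex parameters are all
isomorphic if and only if they all have the same number of simple modules.
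\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a complex reflection group with $N$ irreducible representations. The
Hecke algebras $\calH_q$ of $W$ form a family over a torus, and the categories
$\cO_\kappa$ of \cite{GGOR} form a family over its universal cover. By Tits'
deformation theorem, all the $\calH_q$ with $N$ simple modules are isomorphic.
Vale \cite{Va} showed that for $W=G(m,1,n)$ the same holds for those with $N-1$
simple modules, by calculating the corresponding categories $\cO$. The purpose
of this paper is to show that these are the first two cases of a rigidity
theorem which holds for every $W$ and every value of the parameters.

Our main result is Theorem \ref{mainthm}. It says that a block of $\cO_\kappa$
is determined by a finite amount of numerical information, and so plays the
role of Soergel's theorem \cite{So} that a block of the BGG category $\cO$
depends only on its integral Weyl group and a stabiliser. It follows that for
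each $W$ there are only finitely many categories $\cO_\kappa$ up to
equivalence. We then determine exactly where the Hecke algebra changes. The
non-semisimple parameters form an arrangement of hypersurfaces. We show that
$\calH_q$ is constant on each stratum of this arrangement, and that the strata
are the connected components of the sets on which the number of simple modules
is fixed (Theorem \ref{tits}). Finally, we identify certain subquotients of
$\cO_\kappa$ with sums of blocks at less special parameters (Theorem
\ref{levi}).

\section{Acknowledgements}
The question comes from \cite{Va}. The idea of combining integral translations
with Zariski density goes back to the work of Jantzen \cite{Ja} and Mathieu
\cite[Appendix]{Ma} on semisimple Lie algebras. Proposition \ref{translate} is
a version for a single block of the equivalences of Rouquier
\cite[Section 5]{Ro} and Losev \cite[Section 4.2]{Lo2}. Its proof uses
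Rouquier's method of recovering standard modules from the regular
representation of the Hecke algebra, and an extension across the reflecting
hyperplanes in the spirit of \cite{Lo1}. The results of Section \ref{hecke} are
essentially due to Opdam \cite{Op} and Berest and Chalykh
\cite[Section 7]{BC}, and Lemma \ref{purity} is an instance of a general
principle about blocks in flat families \cite{Th2}.

\section{The rational Cherednik algebra}
\subsection{}
We begin by fixing notation and stating the known results that we use. Let
$W\subset GL(\h)$ be a nontrivial finite group generated by complex
reflections, and let $\mathcal A$ be its set of reflecting hyperplanes. For
$H\in\mathcal A$, choose $\alpha_H\in\h^*$ with kernel $H$. The pointwise
stabiliser $W_H$ is cyclic, of order $m_H$ say. Put
$$\e_{H,j}=\frac1{m_H}\sum_{w\in W_H}\det(w)^jw,\qquad j\in\Z/m_H\Z,$$
so that $\alpha_H\e_{H,j}=\e_{H,j+1}\alpha_H$. Let $\delta$ be a $W$--invariant
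positive power of $\prod_H\alpha_H$, and let $\hreg=\{\delta\neq0\}$.

The parameter space $\fp$ consists of the $W$--invariant families of complex
numbers $\kappa=(\kappa_{H,j})$ with $\kappa_{H,0}=0$. We write $\fp_\Z$ and
$\fp_\Q$ for the integral and the rational parameters.

\subsection{The Dunkl representation}
Put $a_H(\kappa)=m_H\sum_j\kappa_{H,j}\e_{H,j}$. The rational Cherednik algebra
$H_\kappa$ is the subalgebra of $\mathcal D(\hreg)*W$ generated by $\C[\h]$,
$W$ and the commuting Dunkl operators
$$T_y=\partial_y+\sum_{H\in\mathcal A}\frac{\alpha_H(y)}{\alpha_H}a_H(\kappa),
\qquad y\in\h.$$
We write $\h^n\subset H_\kappa$ for the span of the products of $n$ Dunkl
operators. There is a PBW decomposition
$H_\kappa=\C[\h]\otimes\C W\otimes\C[\h^*]$, whose structure constants are
polynomials in $\kappa$, and $H_\kappa[\delta^{-1}]=\mathcal D(\hreg)*W$. See
\cite[Sections 3 and 5]{GGOR}.

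If $\{y_i\}$ and $\{x_i\}$ are dual bases of $\h$ and $\h^*$, the Euler vector
field is $\eu=\sum_ix_iT_{y_i}-\sum_Ha_H(\kappa)$. It induces a grading of
$H_\kappa$ with $\deg x_i=1$, $\deg W=0$ and $\deg T_y=-1$.

\subsection{Category $\cO$}\label{catO}
The category $\cO_\kappa$ consists of the finitely generated
$H_\kappa$--modules on which the Dunkl operators are locally nilpotent. For
$\tau\in\irrep(W)$ it contains the standard module
$M(\tau)=M_\kappa(\tau)=H_\kappa\otimes_{\C[\h^*]*W}\tau$, its simple quotient
$L(\tau)$, and their projective cover $P(\tau)$. Let $c_\tau(\kappa)$ be the
eigenvalue of $\eu$ on $\tau\subset M(\tau)$, and put
$$c_{\tau\sigma}=c_\sigma-c_\tau.$$
These are linear forms on $\fp$ with rational coefficients.

Write $\tau\to_\kappa\sigma$ if $\sigma\neq\tau$ and
$[M_\kappa(\tau):L_\kappa(\sigma)]\neq0$. By \cite[Theorem 2.19, Proposition
3.3]{GGOR}, $\cO_\kappa$ is a highest weight category,
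$[P(\sigma):M(\tau)]=[M(\tau):L(\sigma)]$, and
\begin{equation}\label{order}
\tau\to_\kappa\sigma\quad\Longrightarrow\quad c_{\tau\sigma}(\kappa)\in\Z_{>0}.
\end{equation}
Call $\kappa$ \emph{generic} if no $c_{\tau\sigma}(\kappa)$ is a nonzero
integer. In that case $\cO_\kappa$ is semisimple. All of this also holds for
parameters with values in an extension field of $\C$.

The \emph{blocks at $\kappa$} are the classes of the equivalence relation on
$\irrep(W)$ generated by $\to_\kappa$. A union of blocks $B$ defines a direct
summand $\cO^B_\kappa$ of $\cO_\kappa$. We write
$$\cO_\kappa^B\simeq\cO_{\kappa'}^B$$
if there is a $\C$--linear equivalence which takes $M_\kappa(\tau)$ to
$M_{\kappa'}(\tau)$ for every $\tau\in B$.

\subsection{Deformation}\label{deform}
Let $(R,\fm)$ be the completion of $\C[\fp]$ at $0$, let $K$ be its field of
fractions, and write $M_K=K\otimes_RM$. Let $\xi\in R\otimes\fp$ be the
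tautological parameter. We identify a linear form $\ell$ on $\fp$ with
$\ell(\xi)\in R$. The $R$--algebra $\bH=H_{\kappa+\xi}$ has its own category
$\cO$, which is a highest weight category over $R$ (\cite[Sections 4.1 and
5.1]{Ro}, \cite[Section 2.3]{Lo2}). We need the following consequences.

There are standard modules $\bM(\tau)$, which are free over $S=R\otimes\C[\h]$,
and projective objects $\bP(\tau)$. They reduce modulo $\fm$ to $M(\tau)$ and
$P(\tau)$. There is a surjection $\bP(\tau)\to\bM(\tau)$ whose kernel is
\emph{standardly filtered}, that is, has a finite filtration by standard
modules. The multiplicities are the same as for $P(\tau)$. If $M$ is standardly
filtered, then $\Hom(\bP(\tau),M)$ is a free $R$--module of finite rank which
reduces to $\Hom(P(\tau),M/\fm M)$. In particular $\End(\bP(\tau))$ is a local
ring. Over $K$ the parameter $\kappa+\xi$ is generic, so category $\cO$ becomes
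semisimple.

\subsection{The KZ functor}\label{kz}
Fix $x_0\in\hreg$ and let $B_W=\pi_1(\hreg/W,x_0)$. The Hecke algebra
$\calH_q$ is the quotient of $\C B_W$ by the relations
$\prod_j(T_H-q_{H,j})=0$, where $T_H$ is a suitably oriented generator of the
monodromy around $H$ \cite{BMR}. Rescaling $T_H$, we may assume $q_{H,0}=1$.
The formula
$$q_{H,j}=\exp\big(-2\pi i(\kappa_{H,j}+j/m_H)\big)$$
identifies the torus $\T$ of Hecke parameters with $\fp/\fp_\Z$, and we also
write $\calH_\kappa$ for $\calH_q$. We have $\dim\calH_q=|W|$ for all $q$
\cite{Et}.

For $M\in\cO_\kappa$, the localisation $M^\circ=M[\delta^{-1}]$ is a
$W$--equivariant flat connection on $\hreg$ with regular singularities. Its
monodromy makes the fibre at $x_0$ into an $\calH_\kappa$--module $\KZ(M)$. The
following facts are proved in \cite[Section 5]{GGOR}.
\begin{enumerate}
\item[(K1)] $\KZ$ is exact, and the nonzero $\KZ(L(\tau))$ are the distinct
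simple $\calH_\kappa$--modules.
\item[(K2)] $\KZ$ is represented by
$P_\KZ=\bigoplus_\tau P(\tau)^{\oplus\dim\KZ(L(\tau))}$, and
$\calH_\kappa\cong\End(P_\KZ)^{opp}$. Thus $\KZ(P_\KZ)$ is the regular module,
and $[P_\KZ:M(\tau)]=\dim\tau$.
\item[(K3)] $\KZ$ induces a bijection between the blocks of $\cO_\kappa$ and
those of $\calH_\kappa$. We write $\calH_\kappa^B$ for the block corresponding
to $B$.
\item[(K4)] $\KZ(L(\tau))\neq0$ if and only if $L(\tau)$ embeds in a standard
module.
\end{enumerate}

\section{A condition on blocks}
\subsection{}
If $B$ is a block at $\kappa$, then the numbers $c_{\tau\sigma}(\kappa)$ with
$\tau,\sigma\in B$ are integers, by (\ref{order}). We use them to compare
blocks at different parameters.
\begin{defn}
Let $B$ be a block both at $\kappa$ and at $\kappa'$, and let $e$ be a positive
integer. Say $\kappa$ and $\kappa'$ are \emph{$e$--congruent on $B$} if
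$c_{\tau\sigma}(\kappa)\equiv c_{\tau\sigma}(\kappa')\pmod e$ for all
$\tau,\sigma\in B$.
\end{defn}
Note that $\kappa'-\kappa$ need not be integral, or even rational.

\subsection{}\label{mainthm}
Here is the main theorem.
\begin{thm}
For every complex reflection group $W$ there is a positive integer $e$ with the
following property. Suppose that $B$ is a block both at $\kappa$ and at
$\kappa'$, and that $\kappa$ and $\kappa'$ are $e$--congruent on $B$. Then:
\begin{enumerate}
\item The algebras $\calH^B_\kappa$ and $\calH^B_{\kappa'}$ are isomorphic.
\item $\cO^B_\kappa\simeq\cO^B_{\kappa'}$ if and only if
$c_{\tau\sigma}(\kappa')>0$ for all $\tau,\sigma\in B$ with
$\tau\to_\kappa\sigma$. In particular, this is so if $c_{\tau\sigma}(\kappa)$
and $c_{\tau\sigma}(\kappa')$ have the same sign for all $\tau,\sigma\in B$.
\end{enumerate}
\end{thm}
There are only finitely many possibilities for the blocks, the residues and the
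signs. So we obtain the following at once.
\begin{cor}
For each $W$, the categories $\cO_\kappa$, $\kappa\in\fp$, fall into finitely
many equivalence classes, and the algebras $\calH_q$, $q\in\T$, fall into
finitely many isomorphism classes.
\end{cor}

\subsection{}
Let us compare Theorem \ref{mainthm} with earlier work. For general $W$, the
equivalences of \cite{Ro} and \cite{Lo2} move the parameter in discrete steps,
such as integral translations or automorphisms of the ground field. When
$\dim\fp=1$ the non-semisimple parameters are isolated, and translations
already give finiteness. When $\dim\fp>1$ there are continuous families of
non-semisimple categories, and the content of the theorem is that these
families have no moduli.

For $G(m,1,n)$, independence results of this kind can be read off from the
presentations of Brundan and Kleshchev \cite{BK} and Webster \cite{We}, which
are special to that series. For $G_4$, $G_8$ and $G_{16}$, Chavli \cite{Ch}
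found the decomposition matrices of all the $\calH_q$ by direct calculation. In
an arbitrary flat family of algebras, decomposition matrices are trivial on
some dense open set \cite{Th1}. This does not identify the open set, and it
does not control the algebras themselves. For example, the algebras
$\C\langle x,y\rangle/(x^2,y^2,xy-tyx)$ all have one simple module, but they
fall into infinitely many isomorphism classes.

Our arguments treat all $W$ together. They do not calculate the finitely many
categories which occur, and we make no attempt to find the least possible $e$.

\subsection{}
The proof is organised as follows. In Section \ref{hecke} we introduce a
lattice $\Lambda$ of translations which preserve the blocks. In Sections
\ref{translate} to \ref{endtranslate} we show that such a translation gives an
equivalence on any block whose ordering it respects, whatever it does to the
other blocks. In Sections \ref{window} and \ref{factors} we realise the blocks
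as direct factors in a polynomial family of finite-dimensional algebras. In
Section \ref{density} we combine the two: the translates of a parameter are
Zariski dense in a suitable affine space, and so the block at that parameter
must be the generic member of its family. The theorem is deduced in Section
\ref{endproof}.

\section{The Hecke algebra}\label{hecke}
\subsection{}\label{characters}
For $x\in\fp$, the underlying space of $\KZ(M_x(\tau))$ is $\tau$. The
connection depends linearly on $x$, so each $b\in B_W$ acts by a matrix which
is an entire function of $x$. Let $\chi_\tau(x)$ be the character of this
representation of $B_W$. If $x$ is generic, then by (K1) the $\chi_\tau(x)$ are
the distinct irreducible characters of $\calH_x$, and
$\C B_W\to\prod_\tau\End_\C(\tau)$ is surjective.

\subsection{}\label{lattice}
Translation by $\fp_\Z$ does not change the Hecke algebra, but it may permute
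the labels of its characters.
\begin{lem}
There is a subgroup $\Lambda\subset\fp_\Z$ of finite index such that
$\chi_\tau(x+\psi)=\chi_\tau(x)$ for all $\tau$, all $x\in\fp$ and all
$\psi\in\Lambda$. For $\psi\in\Lambda$, the blocks $B$ at $x$ and at $x+\psi$
are the same, and $\calH_x^B=\calH^B_{x+\psi}$.
\end{lem}
\begin{proof}
Let $\psi\in\fp_\Z$. For a permutation $\pi$ of $\irrep(W)$, the set of $x$
such that $\chi_\tau(x+\psi)=\chi_{\pi\tau}(x)$ for all $\tau$ is a closed
analytic subset of $\fp$. These finitely many sets cover the dense set on which
$x$ and $x+\psi$ are both generic. Hence one of them is $\fp$. So $\fp_\Z$
permutes the $N$ functions $\chi_\tau$, and we let $\Lambda$ be the kernel of
this action. By (K3), the block of $\calH_x$ attached to $\tau$ is determined
by $\chi_\tau(x)$. This gives the last statement.
\end{proof}

\subsection{}\label{shift}
Let $\psi\in\Lambda$ and $\kappa'=\kappa+\psi$. We mark the objects of Section
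\ref{deform} belonging to $\kappa'$ with a prime. Both $\bH$ and $\bH'$ are
subalgebras of
$$\bD=R\otimes(\mathcal D(\hreg)*W),$$
and if $M$ is a module over either of them, then $M^\circ=M[\delta^{-1}]$ is a
$\bD$--module.
\begin{lem}
$\bM(\tau)^\circ_K\cong\bM'(\tau)^\circ_K$ as $\bD_K$--modules, for every
$\tau$.
\end{lem}
\begin{proof}
A homomorphism $M_x(\tau)^\circ\to M_{x+\psi}(\tau)^\circ$ is given by a matrix
$\delta^{-a}F$, where the entries of $F$ are polynomials of degree at most $b$,
for some $a$ and $b$. For fixed $a$ and $b$, the conditions on $F$ are linear
equations whose coefficients are polynomials in $x$. So the set $X_{a,b}$ of
those $x$ for which there is a nonzero solution is Zariski closed.

If $x$ and $x+\psi$ are generic, the two connections have isomorphic monodromy.
They have regular singularities, so they are isomorphic \cite{De}. Thus the
countably many sets $X_{a,b}$ cover a nonempty open subset of $\fp$ in the
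classical topology, and one of them must be $\fp$. Hence there is a nonzero
solution over $\C(\fp)\subset K$. The resulting map is an isomorphism, since
both of its sides are localisations of simple modules and so are simple.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\subsection{Translation}\label{translate}
The first half of the proof consists of the following statement. We allow the
$q_{H,j}$ to coincide, in which case $\KZ$ need not be fully faithful on
standard modules.
\begin{prop}
Let $B$ be a block at $\kappa$, let $\psi\in\Lambda$ and let
$\kappa'=\kappa+\psi$. Suppose that $c_{\tau\sigma}(\kappa')>0$ for all
$\tau,\sigma\in B$ with $\tau\to_\kappa\sigma$. Then
$\cO^B_\kappa\simeq\cO^B_{\kappa'}$.
\end{prop}
We keep these hypotheses until the end of Section \ref{endtranslate}. By Lemma
\ref{lattice}, $B$ is a block at $\kappa'$. Let $\cC$ be the category of
$\bH$--modules with a finite filtration by the $\bM(\tau)$, $\tau\in B$, and
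define $\cC'$ in the same way. We will construct an exact equivalence
$\cC\to\cC'$.

\subsection{}\label{active}
Say a height one prime $\fq\subset R$ is \emph{active for $\cC$} if
$\ext^1_\bH(\bM(\sigma),\bM(\tau))_\fq\neq0$ for some $\tau,\sigma\in B$. If
$\fq$ is not active, then $\ext^1_\bH(M_1,M_2)_\fq=0$ for all $M_1,M_2\in\cC$.
Say $\fq$ is \emph{good} if it is generated by a linear form $\ell$ with
$\ell(\kappa)>0$ and $\ell(\kappa')>0$.
\begin{lem}
If $\ext^1_\bH(\bM(\sigma),\bM(\tau))\neq0$, then $\tau\to_\kappa\sigma$ and
this $R$--module is killed by $c_{\tau\sigma}$. Hence every prime which is
active for $\cC$ is good.
\end{lem}
\begin{proof}
The group in question is a quotient of $\Hom(J,\bM(\tau))$, where $J$ is the
kernel of $\bP(\sigma)\to\bM(\sigma)$. Tensoring with $K$, we see that this
vanishes unless $\bM(\tau)$ occurs in the filtration of $J$. That is the
condition $\tau\to_\kappa\sigma$.

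Let $0\to\bM(\tau)\to M\to\bM(\sigma)\to0$ be exact. Each element of $M$ is
killed by a product of operators $\eu-r$ with $r\in R$. Collecting the factors
according to the image of $r$ in $R/\fm=\C$, we get a decomposition
$M=\bigoplus_{a\in\C}M_a$. The operator $z$ which equals $\eu-a$ on $M_a$
commutes with $\bH$. It acts on $\bM(\tau)$ by $c_\tau\in R$ and on
$\bM(\sigma)$ by $c_\sigma\in R$. So $z-c_\tau$ defines a map
$\bM(\sigma)\to M$ lifting multiplication by $c_{\tau\sigma}$, and
$c_{\tau\sigma}$ kills the class of the extension. An active prime is therefore
generated by some $c_{\tau\sigma}$ with $\tau\to_\kappa\sigma$. It is good by
(\ref{order}) and our hypothesis.
\end{proof}

\subsection{}\label{monodromy}
Let $M$ be a standardly filtered module over $\bH$ or $\bH'$. Its fibre at
$x_0$ is a free $R$--module $\KZ(M)$. Taking the monodromy of
$M^\circ/\fm^nM^\circ$ for all $n$ makes $\KZ(M)$ into an $RB_W$--module, which
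depends functorially on the $\bD$--module $M^\circ$.

The matrices of $\KZ(\bM(\tau))$ are the Taylor series at $\kappa$ of the
matrices of Section \ref{characters}. The surjectivity stated there amounts to
the nonvanishing of a determinant, and a nonzero entire function has a nonzero
Taylor series. So the $\KZ(\bM(\tau))_K$ are absolutely irreducible and
pairwise nonisomorphic.
\begin{lem}
Let each of $M_1$ and $M_2$ be a standardly filtered module over $\bH$ or
$\bH'$. Then
$$\Hom_\bD(M_1^\circ,M_2^\circ)\to\Hom_{RB_W}(\KZ(M_1),\KZ(M_2))$$
is bijective. In particular, $\End_\bD(\bM(\tau)^\circ)=R$.
\end{lem}
\begin{proof}
Let $g:M_1^\circ\to M_2^\circ$ be a homomorphism whose fibre at $x_0$ is a
multiple of $r\in R$. Modulo $r$, the matrix of $g$ is a horizontal section of
a connection over $(R/r)\otimes\C[\hreg]$ which vanishes at $x_0$. Then all its
derivatives vanish at $x_0$, so it is zero. Thus $g$ is a multiple of $r$.

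Taking $r=0$ shows that our map is injective, and taking $r\neq0$ then shows
that its cokernel is torsion-free. By Lemma \ref{shift}, both $(M_i^\circ)_K$
are direct sums of modules $\bM(\tau)^\circ_K$. The injectivity and the remarks
before the lemma now show that the map is bijective over $K$. So the cokernel
is zero.
\end{proof}

\subsection{}\label{match}
Let $\bP_\KZ$ be the direct sum of modules $\bP(\tau)$ which reduces to
$P_\KZ$, and let $\bP$ be the sum of those of its summands with $\tau\in B$.
Define $\bP'_\KZ$ and $\bP'$ similarly.
\begin{lem}
$\bP^\circ\cong(\bP')^\circ$, and $\bM(\tau)^\circ\cong\bM'(\tau)^\circ$ for
all $\tau\in B$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the image of $RB_W$ in $\prod_\tau\End_K(\KZ(\bM(\tau))_K)$. It
is a torsion-free $R$--module of rank $|W|$, and it acts on $\KZ(\bP_\KZ)$. By
(K2) and Nakayama's lemma, $\KZ(\bP_\KZ)$ is a cyclic $\Gamma$--module of rank
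$|W|$ over $R$. So it is isomorphic to $\Gamma$. By Lemma \ref{shift}, the
parameter $\kappa'$ gives the same quotient $\Gamma$ of $RB_W$. Lemma
\ref{monodromy} now gives $\bP_\KZ^\circ\cong(\bP'_\KZ)^\circ$. An isomorphism
respects the isotypic components over $K$, and so it restricts to
$\bP^\circ\cong(\bP')^\circ$.

Number the elements $\tau_1,\tau_2,\ldots$ of $B$ so that
$c_{\tau_i\tau_j}(\kappa')\ge0$ for $i<j$. Lemma \ref{active} and our
hypothesis give $\ext^1(\bM(\tau_i),\bM(\tau_j))=0$ for $i\le j$. The same
holds for the $\bM'(\tau_i)$, by (\ref{order}) and the first statement of Lemma
\ref{active} applied to $\kappa'$. Hence $\bP$ has an increasing filtration
whose $i^{\mathrm{th}}$ layer is $\bM(\tau_i)^{\oplus\dim\tau_i}$, and likewise
for $\bP'$.

The layers are torsion-free over $R$. So the $i^{\mathrm{th}}$ step of the
induced filtration of $\bP^\circ$ is the intersection of $\bP^\circ$ with the
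sum of the first $i$ isotypic components of $\bP^\circ_K$. Our isomorphism
therefore respects the filtrations, and
$$(\bM(\tau)^\circ)^{\oplus\dim\tau}\cong(\bM'(\tau)^\circ)^{\oplus\dim\tau}.$$
Since $\End_\bD(\bM(\tau)^\circ)$ is local, $\bM(\tau)^\circ$ is a direct
summand of $\bM'(\tau)^\circ$. They are free of the same rank over
$S[\delta^{-1}]$, so they are isomorphic.
\end{proof}

\subsection{}\label{phi}
For a $\bD$--module $X$, let $\Phi(X)$ be the set of elements killed by all
sufficiently long products of the Dunkl operators of $\bH'$. It is an
$\bH'$--submodule, and $\Phi$ is left exact. For $M\in\cC$ we abbreviate
$\Phi(M^\circ)$ to $\Phi M$. Define $\Phi'$ in the same way, using the Dunkl
operators of $\bH$.
\begin{lem}
\begin{enumerate}
\item If $M'\in\cC'$, then $\Phi((M')^\circ)=M'$.
\item If $M\in\cC$, then $\Phi M$ is a finitely generated reflexive
$S$--module, $(\Phi M)^\circ=M^\circ$, and $M^\circ/\Phi M$ is torsion-free
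over $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be a finite direct sum of modules $\bM'(\tau)_K$. If
$v\in\Phi(Y^\circ)$, then $Y+\bH'_Kv$ lies in category $\cO$ over $K$, which is
semisimple. A complement to $Y$ in it is a $\delta$--torsion submodule of
$Y^\circ$, and so is zero. Thus $\Phi(Y^\circ)=Y$. Taking $Y=M'_K$ gives
$\Phi((M')^\circ)=(M')^\circ\cap M'_K$. This equals $M'$ because $M'$ is free
over $S$, which proves (1).

By Lemma \ref{shift}, $M^\circ_K=Y^\circ$ for some $Y$ as above, and so
$\Phi M=M^\circ\cap Y$. It follows that $(\Phi M)^\circ=M^\circ$, that
$(\Phi M)_K=Y$, and that $M^\circ/\Phi M$ embeds in the $K$--vector space
$Y^\circ/Y$. Let $F$ be the $S$--span of a basis of $Y$ over $K\otimes\C[\h]$.
There is a nonzero $r\in R$ with $rM^\circ\subset F[\delta^{-1}]$. Then
$r\Phi M\subset F[\delta^{-1}]\cap Y=F$, so $\Phi M$ is finitely generated.

Finally, $M^\circ$ and $Y$ are localisations of $\Phi M$ which are free over
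the corresponding localisations of the regular domain $S$. So each is an
intersection of localisations of $\Phi M$ at height one primes. Hence so is
$\Phi M=M^\circ\cap Y$, and therefore it is reflexive.
\end{proof}

\subsection{}\label{local}
The next lemma is a calculation near a single reflecting hyperplane.
\begin{lem}
Let $\fq=(\ell)$ be a good prime, let $H\in\mathcal A$, and let $\fQ$ be the
prime $(\alpha_H,\ell)$ of $S$. Then the functor $M\mapsto(\Phi M)_\fQ$ is
exact on $\cC$.
\end{lem}
\begin{proof}
We drop $H$ from the notation, writing $\alpha$, $m$, $\e_j$, $\kappa_j$ and so
on. Choose $y$ in the $W_H$--stable complement to $H$ with $\alpha(y)=1$, and
put $\theta=\alpha\partial_y$. Then $\theta$ and $W_H$ act
$R_\fq$--linearly on $(M^\circ)_\fQ=M_\fQ[\alpha^{-1}]$, and they commute. We
have
$$\alpha T_y=\theta+a_H(\kappa+\xi)
+\alpha\sum_{H'\neq H}\frac{\alpha_{H'}(y)}{\alpha_{H'}}a_{H'}(\kappa+\xi),$$
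and the $\alpha_{H'}$ are units in $S_\fQ$. So $\theta$ preserves $M_\fQ$, and
$\theta+a_H(\kappa+\xi)$ maps $M$ into $\alpha M_\fQ$. This last operator is
$S_\fQ$--linear on $M_\fQ/\alpha M_\fQ$, so it vanishes there.

Fix $j$. Since $\theta\alpha=\alpha(\theta+1)$, it follows that $\theta$ acts
on $\e_j(\alpha^rM_\fQ/\alpha^{r+1}M_\fQ)$ by the scalar
$$\nu_r=r-m(\kappa+\xi)_{j-r}\in R,\qquad r\in\Z.$$
The $\nu_r$ are pairwise distinct. The same argument applies to the
$\bH'$--module $\Phi M$, with $\kappa'$ in place of $\kappa$. Put
$r'=r+m\psi_{j-r}$. Then $r\mapsto r'$ is a permutation of $\Z$ which preserves
residues modulo $m$, and $\theta$ acts on
$\e_j(\alpha^{r'}(\Phi M)_\fQ/\alpha^{r'+1}(\Phi M)_\fQ)$ by $\nu_r$.

Now take a short exact sequence in $\cC$. Choose $n$ such that
$\alpha^nM_\fQ\subset(\Phi M)_\fQ\subset\alpha^{-n}M_\fQ$ for each of its three
terms $M$. For $-n\le s\le n$, put
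$$E^s(M)=\e_j(\alpha^sM_\fQ/\alpha^nM_\fQ),\qquad
E'(M)=\e_j((\Phi M)_\fQ/\alpha^nM_\fQ),$$
and write $E=E^{-n}$. Each $E^s$ is exact. It is enough to show that $E'$ is
exact on our sequence, for every $j$.

The module $E(M)$ is torsion-free over $R$ and is killed by
$\prod_{-n\le r<n}(\theta-\nu_r)$. So $E(M)_K=\bigoplus_{-n\le r<n}E_r$, where
$\theta$ acts on $E_r$ by $\nu_r$. We claim that
\begin{equation}\label{cut}
E'(M)=E(M)\cap\bigoplus_{r'\ge0}E_r,\qquad
E^s(M)=E(M)\cap\bigoplus_{r\ge s}E_r.
\end{equation}
Indeed, $E'(M)$ is a quotient of $\e_j((\Phi M)_\fQ/\alpha^{2n}(\Phi M)_\fQ)$,
so it is killed by a product of operators $\theta-\nu_r$ with $r'\ge0$. On the
other hand, $E(M)/E'(M)$ embeds in
$\e_j(\alpha^{-2n}(\Phi M)_\fQ/(\Phi M)_\fQ)$. So it is killed by a product of
operators $\theta-\nu_r$ with $r'<0$, and it is torsion-free over $R$ by Lemma
\ref{phi}. This proves the first equality. The second is proved in the same
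way.

Divide the integers $-n\le r<n$ into classes $C$ according to the value of
$\nu_r$ modulo $\fq$. The polynomials $\prod_{r\in C}(\theta-\nu_r)$ are
pairwise comaximal in $R_\fq[\theta]$. So there are functorial decompositions
$E^s=\bigoplus_CE^s_C$ and $E'=\bigoplus_CE'_C$.

Suppose that $r<s$ lie in the same class, and consider the linear form
$f(x)=m(x_{j-s}-x_{j-r})$ on $\fp$. The element
$\nu_s-\nu_r=s-r-f(\kappa)-f(\xi)$ lies in $(\ell)$. Hence $f(\kappa)=s-r>0$,
and $f$ is a scalar multiple of $\ell$. The scalar is positive because
$\ell(\kappa)>0$. Since also $\ell(\kappa')>0$, we get
$$s'-r'=s-r+f(\psi)=f(\kappa')>0.$$
So $r\mapsto r'$ is increasing on each class $C$. There is therefore an integer
$s(C)$ between $-n$ and $n$, independent of $M$, such that for $r\in C$ we have
$r'\ge0$ if and only if $r\ge s(C)$. By (\ref{cut}), $E'_C=E_C^{s(C)}$, which
is exact.
\end{proof}

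\subsection{}\label{exact}
A depth argument takes care of the remaining primes of $S$.
\begin{lem}
$\Phi$ is an exact functor $\cC\to\cC'$. Moreover $\Phi\bP\cong\bP'$, and
$\Phi\bM(\tau)\cong\bM'(\tau)$ for $\tau\in B$.
\end{lem}
\begin{proof}
The isomorphisms follow from Lemmas \ref{match} and \ref{phi}. Let
$0\to M_1\to M_2\to M_3\to0$ be an exact sequence of nonzero objects of $\cC$.
By induction on the rank we may assume that $\Phi M_1$ and $\Phi M_3$ lie in
$\cC'$, and so are free over $S$. It remains to show that the cokernel $Q$ of
$\Phi M_2\to\Phi M_3$ is zero. We have $Q[\delta^{-1}]=0$ by Lemma \ref{phi},
and $Q_K=0$ because the sequence splits over $K$.

Suppose $\fQ$ is a minimal prime of the support of $Q$. Then $\fQ$ contains
some $\alpha_H$, and $\fq=\fQ\cap R$ is nonzero. So $\fQ$ has height at least
$2$. If the height is $2$, then $\fq$ has height one and $\fQ=(\alpha_H,\fq)$.
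By Lemmas \ref{active} and \ref{local}, $\fq$ cannot be active. But then some
$r\in R\setminus\fq$ kills the class of the extension. Multiplication by $r$ on
$M_3$ then factors through $M_2\to M_3$, so $rQ=0$. This is a contradiction.

So $\fQ$ has height at least $3$. Localise at $\fQ$. Then $\Phi M_1$ and
$\Phi M_3$ have depth at least $3$, and the reflexive module $\Phi M_2$ has
depth at least $2$. Hence $\Phi M_2/\Phi M_1$ has depth at least $2$, and
$Q_\fQ$ has depth at least $1$. This is impossible, since $Q_\fQ$ is nonzero
and has finite length.
\end{proof}

\subsection{}\label{endtranslate}
We can now finish the proof of Proposition \ref{translate}. First we check that
a height one prime $\fq$ which is not active for $\cC$ is not active for
$\cC'$. Let $\sigma\in B$. The module $\bM(\sigma)$ is a layer of a standard
filtration of $\bP$, and every extension in $\cC$ is killed by an element of
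$R\setminus\fq$. So for some $r\in R\setminus\fq$, multiplication by $r$ on
$\bM(\sigma)$ factors through $\bP$. Applying $\Phi$, we find that
multiplication by $r$ on $\bM'(\sigma)$ factors through the projective object
$\bP'$. Hence $r$ kills every $\ext^1(\bM'(\sigma),\bM'(\tau))$, as required.

Thus the primes which are active for $\cC'$ are also good. The notion of a good
prime and the conclusion of Lemma \ref{match} are symmetric in $\kappa$ and
$\kappa'$. So Sections \ref{phi} to \ref{exact} show equally that $\Phi'$ is an
exact functor $\cC'\to\cC$. By Lemma \ref{phi} it is inverse to $\Phi$.

Both $\Phi\bP(\tau)$ and $\bP'(\tau)$ are projective in the exact category
$\cC'$, have local endomorphism rings, and map onto $\bM'(\tau)$ with kernel in
$\cC'$. So they are isomorphic. Therefore $\Phi$ identifies the endomorphism
algebras of $\bigoplus_{\tau\in B}\bP(\tau)$ and
$\bigoplus_{\tau\in B}\bP'(\tau)$, together with the modules over them defined
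by $\bM(\sigma)$ and $\bM'(\sigma)$. Reducing modulo $\fm$ gives
$\cO^B_\kappa\simeq\cO^B_{\kappa'}$. \qed

\subsection{A family of finite-dimensional algebras}\label{window}
We turn to the second half of the proof. Let $\cG_\kappa$ be the category of
finitely generated $\Z$--graded $H_\kappa$--modules which vanish in negative
degrees. Such modules lie in $\cO_\kappa$, and so have finite length. Write
$M(\tau,i)$ and $L(\tau,i)$ for $M(\tau)$ and $L(\tau)$ graded with $\tau$ in
degree $i\ge0$. The $L(\tau,i)$ are the simple objects of $\cG_\kappa$.

On a graded module, the operator $\eu-\deg$ commutes with $H_\kappa$. Its
generalised eigenspaces give a decomposition
$\cG_\kappa=\bigoplus_{a\in\C}\cG_{\kappa,a}$. Forgetting the grading
identifies $\cG_{\kappa,a}$ with the Serre subcategory of $\cO_\kappa$
generated by the $L(\tau)$ with $c_\tau(\kappa)\in a+\Z_{\ge0}$.

Let $U_j=H_\kappa/H_\kappa\h^{j+1}$, with its generator in degree $j$ (compare
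\cite[Section 2.4]{GGOR}). Then $U_j\in\cG_\kappa$, and $\Hom(U_j,M)=M_j$ for
all $M\in\cG_\kappa$, so $U_j$ is projective. Fix $D\ge0$ and put
$$Z_\kappa=\End_{\cG_\kappa}\Big(\bigoplus_{j=0}^DU_j\Big)^{opp}
=\bigoplus_{0\le i,j\le D}(U_j)_i.$$
By the PBW decomposition, the $Z_\kappa$ are algebra structures on one
finite-dimensional vector space, and they depend polynomially on $\kappa$. The
functor $M\mapsto M_{\le D}=\bigoplus_{j\le D}M_j$ identifies
$Z_\kappa-\mathrm{mod}$ with the quotient of $\cG_\kappa$ by the modules with
$M_{\le D}=0$.

\subsection{}\label{factors}
Let $\Sigma=\prod_{j=0}^D\C W$. By a \emph{$\Sigma$--algebra} we mean a
finite-dimensional algebra with a unital homomorphism from $\Sigma$. Right
multiplication by $W$ on the $U_j$ makes $Z_\kappa$ a $\Sigma$--algebra, by a
map which does not depend on $\kappa$. The $j^{\mathrm{th}}$ copy of $\C W$
then acts on $M_{\le D}$ through its action on $M_j$.

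The simple $Z_\kappa$--modules are the $L(\tau,i)_{\le D}$ with $i\le D$. The
\emph{label} $(\tau,i)$ is the lowest nonzero component of the module, so it
can be read off from the action of $\Sigma$. A \emph{factor} of $Z_\kappa$ is a
$\Sigma$--algebra $fZ_\kappa$, where $f$ is a central idempotent. Two factors
of $Z_\kappa$ whose simple modules have the same labels are equal.
\begin{lem}
Let $E$ and $E'$ be $\Sigma$--algebras.
\begin{enumerate}
\item The set of $\kappa\in\fp$ such that $Z_\kappa$ has a factor isomorphic to
$E$ as a $\Sigma$--algebra is constructible.
\item Suppose that $G:E-\mathrm{mod}\to E'-\mathrm{mod}$ is a $\C$--linear
equivalence, and that $G(L)\cong L$ as $\Sigma$--modules for every simple $L$.
Then $E\cong E'$ as $\Sigma$--algebras.
\end{enumerate}
\end{lem}
\begin{proof}
The condition in (1) says that there is an injective multiplicative linear map
$\iota:E\to Z_\kappa$ such that $\iota(1)$ is central,
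$\iota(1)Z_\kappa\subset\iota(E)$, and $\iota(s\cdot1)=s\cdot\iota(1)$ for all
$s\in\Sigma$. This is a constructible condition on $(\kappa,\iota)$, so (1)
follows from Chevalley's theorem.

An exact $\C$--linear functor $\omega:E-\mathrm{mod}\to\Sigma-\mathrm{mod}$ has
the form $\bigoplus_\rho\rho\otimes\Hom_E(P_\rho,-)$, where $\rho$ runs over
the simple $\Sigma$--modules and each $P_\rho$ is projective. The projective
cover of $L$ occurs $[\omega(L):\rho]$ times in $P_\rho$. So $\omega$ is
determined up to isomorphism by its values on simple modules. Hence $G$
intertwines the forgetful functors to $\Sigma-\mathrm{mod}$. Now $E$ is the
endomorphism algebra of the underlying functor to vector spaces, and the map
$\Sigma\to E$ is given by the action of $\Sigma$ on this functor. The same is
true of $E'$, and (2) follows.
\end{proof}

\subsection{}\label{density}
We now come to the step in which the parameter is allowed to move continuously.
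\begin{prop}
Let $B$ be a block both at $\kappa$ and at $\kappa'$, and suppose that
$c_{\tau\sigma}(\kappa)=c_{\tau\sigma}(\kappa')$ for all $\tau,\sigma\in B$.
Then $\cO_\kappa^B\simeq\cO^B_{\kappa'}$.
\end{prop}
\begin{proof}
Let $\fp_B\subset\fp$ be the common kernel of the $c_{\tau\sigma}$ with
$\tau,\sigma\in B$, and let $F=\kappa+\fp_B=\kappa'+\fp_B$. There are integers
$i_\tau\ge0$ for $\tau\in B$, and a function $a:F\to\C$, such that
$c_\tau(x)=a(x)+i_\tau$ for all $x\in F$. Take $D=\max_\tau i_\tau$.

Suppose that $B$ is a block at some $x\in F$. Then $\cO_x^B$ is a direct
summand of $\cG_{x,a(x)}$, and none of its simple objects vanishes in degrees
$\le D$. So $\cO_x^B$ is the category of modules over a factor $E_x$ of $Z_x$,
with labels $\{(\tau,i_\tau):\tau\in B\}$.

Let $\psi\in\Lambda\cap\fp_B$. By Proposition \ref{translate},
$\cO_\kappa^B\simeq\cO_{\kappa+\psi}^B$. The graded $W$--characters of the
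modules $L(\tau,i_\tau)$ are determined by the multiplicities
$[M(\tau):L(\sigma)]$ and the integers $i_\tau$, so they are the same at both
parameters. By Lemma \ref{factors}(2), $E_{\kappa+\psi}\cong E_\kappa$ as
$\Sigma$--algebras. Thus the constructible set
$$X_\kappa=\{x\in F: Z_x\text{ has a factor isomorphic to }E_\kappa\}$$
contains $\kappa+(\Lambda\cap\fp_B)$. This is Zariski dense in $F$, because
$\fp_B$ is defined over $\Q$. So $X_\kappa$ contains a nonempty Zariski open
subset of $F$.

The same argument applies to $\kappa'$. Hence there is a point
$x\in X_\kappa\cap X_{\kappa'}$. The two resulting factors of $Z_x$ have the
same labels, so they are equal, and $E_\kappa\cong E_{\kappa'}$ as
$\Sigma$--algebras. This gives an equivalence
$\cO^B_\kappa\to\cO^B_{\kappa'}$ which takes each $L_\kappa(\tau)$ to
$L_{\kappa'}(\tau)$. It also matches the standard modules, since at both
parameters $M(\tau)$ is the largest quotient of $P(\tau)$ all of whose
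composition factors $L(\sigma)$ have $i_\sigma\ge i_\tau$.
\end{proof}

\subsection{}\label{endproof}
It remains to choose $e$. For $B\subset\irrep(W)$, define
$d_B:\fp\to\C^{B\times B}$ by $d_B(x)=(c_{\tau\sigma}(x))$. Both $d_B(\Lambda)$
and $d_B(\fp)\cap\Z^{B\times B}$ are full lattices in $d_B(\fp_\Q)$. So there
is a positive integer $e$ such that
$$e\cdot\big(d_B(\fp)\cap\Z^{B\times B}\big)\subset d_B(\Lambda)
\qquad\text{for every }B.$$
If $\kappa$ and $\kappa'$ are $e$--congruent on $B$, then
$d_B(\kappa')=d_B(\kappa+\psi)$ for some $\psi\in\Lambda$. By Lemma
\ref{lattice} and Proposition \ref{density},
$\cO^B_{\kappa+\psi}\simeq\cO^B_{\kappa'}$.

Since $\dim\KZ(M(\tau))=\dim\tau$, the numbers $\dim\KZ(L(\tau))$ are
determined by the composition multiplicities. So this equivalence matches the
components of $P_\KZ$ in the two blocks. By (K2) and Lemma \ref{lattice},
$\calH^B_\kappa=\calH^B_{\kappa+\psi}\cong\calH^B_{\kappa'}$. This is part (1).

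If the condition in part (2) holds, then
$\cO^B_\kappa\simeq\cO^B_{\kappa+\psi}$ by Proposition \ref{translate}, and so
$\cO^B_\kappa\simeq\cO^B_{\kappa'}$. Conversely, if
$\cO^B_\kappa\simeq\cO^B_{\kappa'}$, then $\to_\kappa$ and $\to_{\kappa'}$
agree on $B$, and the condition follows from (\ref{order}). This completes the
proof of Theorem \ref{mainthm}. \qed

\section{Characterisations of constant families}
\subsection{}\label{purity}
To apply Theorem \ref{mainthm}, we need to know how the blocks vary with the
parameter. The hyperplanes $\{c_{\tau\sigma}=d\}$ with $d\in\Z\setminus\{0\}$
form a locally finite family in $\fp$, which we denote by $\mathcal P$.
\begin{lem}
Let $B\subset\irrep(W)$. The set $X_B$ of parameters at which $B$ is not a
union of blocks is a union of hyperplanes from $\mathcal P$.
\end{lem}
\begin{proof}
Fix $D$, and let $Z$ be the free $\C[\fp]$--algebra whose fibres are the
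$Z_\kappa$. Over any field containing $\C(\fp)$ it is split semisimple, with
simple modules $M(\tau,i)_{\le D}$. Let $f_D\in\C(\fp)\otimes_{\C[\fp]}Z$ be
the central idempotent which acts on $M(\tau,i)_{\le D}$ by $1$ if $\tau\in B$
and by $0$ otherwise. The set $Y_D$ of points at which $f_D$ is not regular is
empty or has pure codimension one. We claim that $X_B=\bigcup_DY_D$. This will
prove the lemma: $X_B$ contains no generic point, so every irreducible
component of every $Y_D$ must then belong to $\mathcal P$.

Suppose that $\kappa$ lies in no $Y_D$, and that $\tau\to_\kappa\sigma$. Take
$D=c_{\tau\sigma}(\kappa)$. The modules $M_\kappa(\tau,0)_{\le D}$ and
$M_\kappa(\sigma,D)_{\le D}$ have a common composition factor, so
$f_D(\kappa)$ acts on them by the same scalar. Thus $\tau\in B$ if and only if
$\sigma\in B$, and $\kappa\notin X_B$.

Conversely, suppose $\kappa\notin X_B$. Then $B$ defines a direct summand of
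$\cG_\kappa$, and hence a central idempotent of $Z_\kappa$. Lift it to an
idempotent $f$ of the completion $\widehat Z$ of $Z$ at $\kappa$. By Nakayama's
lemma, $f\widehat Z(1-f)=(1-f)\widehat Zf=0$, so $f$ is central. By Nakayama's
lemma again, $f$ acts on each deformed module $M(\tau,i)_{\le D}$ in the same
way as $f_D$. Hence $f_D=f\in\widehat Z$, and $\kappa\notin Y_D$.
\end{proof}

\subsection{}\label{strata}
A \emph{wall} is an affine hyperplane in $\fp$ at every point of which $\cO$ is
not semisimple. Every wall belongs to $\mathcal P$. By Lemma \ref{purity}, each
$X_B$ is a union of walls, and so is the set of all non-semisimple parameters.
\begin{defn}
Two parameters lie in the same \emph{stratum} of $\fp$ if they lie on the same
walls. The \emph{strata} of $\T$ are the images of the strata of $\fp$.
\end{defn}
Let $F(\kappa)$ be the intersection of the walls through $\kappa$, or $\fp$ if
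there are none. It is an affine subspace defined over $\Q$, and the stratum of
$\kappa$ is obtained from it by removing a locally finite union of hyperplanes.
So the stratum is connected, is dense in $F(\kappa)$, and contains a rational
point.

The category $\cO_\kappa$ is semisimple if and only if $\calH_\kappa$ has $N$
blocks, by (K3). So $\fp_\Z$ permutes the walls and the strata. Each
$F(\kappa)$ is defined by giving integer values to some linearly independent
forms $c_{\tau\sigma}$, so there are finitely many orbits. Thus $\T$ is the
disjoint union of finitely many strata, and the Zariski closure of each is the
image of some $F(\kappa)$, which is a coset of a subtorus.
\begin{cor}
If $\kappa$ and $\kappa'$ lie in the same stratum, then
$\cO_\kappa\simeq\cO_{\kappa'}$ and $\calH_\kappa\cong\calH_{\kappa'}$.
Moreover $L_\kappa(\tau)$ and $L_{\kappa'}(\tau)$ have the same graded
$W$--character, up to a shift of degree. In particular, every category
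$\cO_\kappa$ already occurs at a rational parameter.
\end{cor}
\begin{proof}
By Lemma \ref{purity}, the blocks are constant on a stratum. If $\tau$ and
$\sigma$ lie in one block, then $c_{\tau\sigma}$ takes integer values on the
stratum, and so is constant there. Now apply Theorem \ref{mainthm} to each
block.
\end{proof}

\subsection{}\label{drop}
Next we show that meeting a further wall always changes the Hecke algebra.
\begin{lem}
Suppose that the walls through $\kappa$ form a proper subset of the walls
through $\kappa_0$. Then $\calH_{\kappa_0}$ has strictly fewer simple modules,
and strictly fewer blocks, than $\calH_\kappa$.
\end{lem}
\begin{proof}
For $x\in\fp$, put
$$\cK(x)=\Big\{(n_\tau)\in\Q^{\irrep(W)}:\sum_\tau n_\tau\chi_\tau(x)=0\Big\}.$$
Identify $\Q^{\irrep(W)}$ with $\Q\otimes K_0(\cO_x)$ using the standard
modules. By (K1), the classes of the simple objects killed by $\KZ$ form a
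basis of $\cK(x)$. So $\calH_x$ has $N-\dim\cK(x)$ simple modules, and $\cK(x)$
is stable under projection to each block at $x$. By Corollary \ref{strata},
$\cK$ is constant on strata. Since $\kappa_0$ lies in the closure of the
stratum of $\kappa$ and the $\chi_\tau$ are continuous,
$\cK(\kappa)\subset\cK(\kappa_0)$. By Lemma \ref{purity}, each block at
$\kappa_0$ is a union of blocks at $\kappa$.

Let $\Pi$ be a wall which contains $\kappa_0$ but not $\kappa$, and choose
$\kappa_1\in\Pi$ on no other wall. The last two statements also hold with
$\kappa_1$ in place of $\kappa$. Take a block $B$ at $\kappa_1$ with more than
one element, and choose $\tau\in B$ with $c_{\tau\sigma}(\kappa_1)\ge0$ for all
$\sigma\in B$. At $\kappa_1$, the only standard module in which $L(\tau)$
occurs is $M(\tau)$, where it occurs just once, as the head. Since
$B\neq\{\tau\}$, the module $M(\tau)$ is not simple. So $\KZ(L(\tau))=0$ by
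(K4), and the class $(n_\sigma)$ of $L(\tau)$ lies in
$\cK(\kappa_1)\subset\cK(\kappa_0)$. We have $n_\tau=1$, and $n_\sigma\neq0$
for at least one $\sigma\neq\tau$.

Consider any such $\sigma$. By (\ref{order}), $c_{\tau\sigma}(\kappa_1)$ is a
positive integer $d$. The form $c_{\tau\sigma}$ is constant on the stratum of
$\kappa_1$, and so $\Pi=\{c_{\tau\sigma}=d\}$. Now $F(\kappa)$ meets $\Pi$ but
is not contained in it. So $c_{\tau\sigma}$ is not constant on the stratum of
$\kappa$, and therefore $\tau$ and $\sigma$ lie in different blocks at
$\kappa$. They lie in the same block at $\kappa_1$, and hence at $\kappa_0$.
This proves the statement about blocks.

If $(n_\sigma)$ belonged to $\cK(\kappa)$, then projecting it to the block of
$\tau$ at $\kappa$ would give $\chi_\tau(\kappa)=0$, which is absurd. So
$\cK(\kappa)\neq\cK(\kappa_0)$.
\end{proof}

\subsection{}\label{tits}
We can now prove the general form of Tits' deformation theorem.
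\begin{thm}
Let $W$ be any complex reflection group, and let $X\subset\T$ be connected in
the Zariski topology. The following are equivalent.
\begin{enumerate}
\item $X$ is contained in a single stratum.
\item The algebras $\calH_q$, $q\in X$, are all isomorphic.
\item The algebras $\calH_q$, $q\in X$, all have the same number of simple
modules.
\item The algebras $\calH_q$, $q\in X$, all have the same number of blocks.
\end{enumerate}
Furthermore, on a stratum of codimension $k$ the algebra $\calH_q$ has at most
$N-k$ simple modules.
\end{thm}
\begin{proof}
By Corollary \ref{strata}, (1) implies (2), and clearly (2) implies (3) and
(4).

Let $\T_s$ be the set of $q$ for which $\calH_q$ has exactly $s$ simple
modules. It is a finite disjoint union of strata. Let $Y$ be one of them, say
the image of the stratum of $\kappa$. A point of $\overline Y\setminus Y$ is
the image of a point of $F(\kappa)$ which lies on more walls than $\kappa$
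does. By Lemma \ref{drop}, it is not in $\T_s$. So each stratum in $\T_s$ is
closed in $\T_s$, and hence also open. This shows that (3) implies (1). The
same argument shows that (4) implies (1).

Finally, if $F(\kappa)$ has codimension $k$, then there is a chain
$\fp=F_0\supsetneq F_1\supsetneq\cdots\supsetneq F_k=F(\kappa)$ of
intersections of walls. Apply Lemma \ref{drop} to general points of consecutive
terms.
\end{proof}
\begin{rem}
Let $W=G(m,1,n)$ with $m,n>1$, and write the Hecke parameters in the usual way
as $q,u_1,\ldots,u_m$. Vale shows that if the Hecke algebra has $N-1$ simple
modules, then $u_j=q^{n-1}u_i$ for some $i\neq j$. By the theorem, the
parameter then lies in the open stratum of this irreducible hypersurface.
Renumbering the $u_i$ permutes these hypersurfaces transitively, so we recover
the isomorphism theorem of \cite[Section 8]{Va}.
\end{rem}

\subsection{}
The generic Hecke algebra of $W$ is now known to be free of rank $|W|$ over
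$\Z[q_{H,j}^{\pm1}]$; see the introduction to \cite{CCPP} for references. This
allows us to pass to positive characteristic.
\begin{cor}
There are integers $p_0$ and $r$, depending only on $W$, such that the
following holds over every algebraically closed field of characteristic
$p>p_0$. The Hecke algebras of $W$ fall into at most $r$ isomorphism classes,
and conditions $(2)$ and $(3)$ of Theorem \ref{tits} are equivalent.
\end{cor}
\begin{proof}
Over $\C$ we have shown that for each $s\le|W|$ there are closed subsets
$Y_{s,1},Y_{s,2},\ldots$ of $\T$ such that the sets $\T_s\cap Y_{s,i}$
partition $\T_s$, and the algebras over any one of these sets are isomorphic.
Fix bounds on the number of the $Y_{s,i}$ and on the number and degrees of
their equations. The assertion is then a first order sentence in the language
of rings. By the Lefschetz principle it holds over every algebraically closed
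field of sufficiently large characteristic, and it implies both statements.
\end{proof}

\section{Subquotients of category $\cO$}
\subsection{}\label{levi}
We finish by using the same method to relate categories $\cO$ on different
strata. The result is an analogue of the reduction to a Levi subalgebra in Lie
theory.

Let $B$ be a block at $\kappa$. Let $\psi\in\fp_\Q$ satisfy
$c_{\tau\sigma}(\psi)\ge0$ for all $\tau,\sigma\in B$ with
$\tau\to_\kappa\sigma$. Fix $b\in\Q$ such that
$$\Xi=\{\tau\in B:c_\tau(\psi)=b\}$$
is nonempty. Let $\cO_\kappa[\Xi]$ be the quotient of the Serre subcategory of
$\cO^B_\kappa$ generated by the $L(\sigma)$ with $c_\sigma(\psi)\ge b$ by the
one generated by those with $c_\sigma(\psi)>b$.
\begin{thm}
For all $t\in\C$ outside a countable set, $\Xi$ is a union of blocks at
$\kappa+t\psi$, and there is an equivalence
$\cO_\kappa[\Xi]\to\cO^\Xi_{\kappa+t\psi}$ which takes $L_\kappa(\tau)$ to
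$L_{\kappa+t\psi}(\tau)$ for all $\tau\in\Xi$.
\end{thm}
\begin{proof}
Multiplying $\psi$ and $b$ by a positive integer, we may assume that
$\psi\in\Lambda$. Fix $\tau_0\in\Xi$, and let $\Xi^+\supset\Xi$ be the set of
all $\sigma\in\irrep(W)$ with $c_\sigma(\psi)=b$ and
$c_{\tau_0\sigma}(\kappa)\in\Z$. Choose $a$ and $D$ such that
$i_\sigma=c_\sigma(\kappa)-a$ lies in $\{0,\ldots,D\}$ for all
$\sigma\in\Xi^+$.

By Proposition \ref{translate}, $\cO^B_\kappa\simeq\cO^B_{\kappa+n\psi}$ for
every integer $n\ge0$. For $\sigma\in B$, consider the integer
$c_\sigma(\kappa+n\psi)-(a+nb)$. When $n$ is large, it is negative if
$c_\sigma(\psi)<b$, it equals $i_\sigma$ if $\sigma\in\Xi$, and it exceeds $D$
if $c_\sigma(\psi)>b$. So the summand of $\cG_{\kappa+n\psi,\,a+nb}$ belonging
to $B$ defines a factor $E_n$ of $Z_{\kappa+n\psi}$, with labels
$\{(\tau,i_\tau):\tau\in\Xi\}$, whose category of modules is equivalent to
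$\cO_\kappa[\Xi]$.

The expression of $[L_{\kappa+n\psi}(\tau)]$ in terms of standard modules does
not depend on $n$. For $\tau\in\Xi$ and $n$ large, only the standard modules
labelled by $\Xi$ contribute to it in degrees $\le D$. By Lemma
\ref{factors}(2), the $E_n$ with $n$ large are therefore all isomorphic to one
$\Sigma$--algebra $E$. An infinite constructible subset of $\C$ is cofinite, so
$Z_{\kappa+t\psi}$ has a factor isomorphic to $E$ for all but finitely many
$t$.

After excluding countably many further values of $t$, we have
$c_{\tau\sigma}(\kappa+t\psi)\notin\Z$ whenever $\tau\in\Xi^+$ and
$\sigma\notin\Xi^+$. Then $\Xi^+$ is a union of blocks, and
$\cO^{\Xi^+}_{\kappa+t\psi}$ is the category of modules over the factor of
$Z_{\kappa+t\psi}$ with labels $\{(\sigma,i_\sigma):\sigma\in\Xi^+\}$. Hence
$E-\mathrm{mod}$ is a direct summand of this category, and its simple objects
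are the $L(\tau)$ with $\tau\in\Xi$. This proves the theorem.
\end{proof}
\begin{rem}
For $G(m,1,n)$, one may choose $\psi$ so as to separate the parameters
$u_1,\ldots,u_m$ into two groups. The Hecke algebra at $\kappa+t\psi$ is then
described by the Morita theorem of Dipper and Mathas \cite{DM}. Related results
on subquotients for this series have been obtained by diagrammatic methods in
\cite{BS}.
\end{rem}

\end{document}
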